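# The optimal exponent in the Logvinenko–Sereda inequality on metric graphs, and control sets that miss edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egidi, Mugnolo and Seelmann proved a spectral inequality on metric graphs in which the density $\gamma$ of a $(\gamma,\rho)$-sampling set enters with exponent $\frac{40}{\log 2}\rho\sqrt\lambda+5$. We show that the optimal exponent is exactly $2\lfloor 2\rho\sqrt\lambda/\pi\rfloor+1$. This also determines the optimal coefficient in the $L^2$ case of Kovrijkine's theorem on the line. We then remove the sampling hypothesis for almost every choice of edge lengths on a compact graph: the control set need only have positive measure and meet each loop in positive measure.

## 1. Introduction

### Setting

We use the framework of [EMS]. Let $\mathcal E$ be a finite or countable disjoint union of edges $I_{\mathsf e}=\overline{[0,\ell_{\mathsf e})}$, where $\ell_{\mathsf e}\le\infty$ and $\ell^\downarrow:=\inf\ell_{\mathsf e}>0$. Let $A$ be real and locally integrable, and let $Y$ be a closed subspace of the $\ell^2$-space of endpoint values.

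The operator $H=-\Delta_{A,Y}\ge0$ is defined by the form $\|if'+Af\|^2$ on functions whose endpoint values lie in $Y$. We write $\mathcal H_\lambda$ for its spectral subspace for $[0,\lambda]$. We write $\|\cdot\|$ for the norm of $L^2(\mathcal E)$ and $\|\cdot\|_\omega$ for that of $L^2(\omega)$.

For $0<\gamma\le1$ and $\rho>0$, a measurable set $\omega$ is *$(\gamma,\rho)$-sampling* if every edge is a countable union of closed intervals $J$ with disjoint interiors, $|J|\le\rho$ and $|\omega\cap J|\ge\gamma|J|$.

### Previous results

For such $\omega$ and $f\in\mathcal H_\lambda$, Theorem 2.3 of [EMS] gives
$$\|f\|_\omega^2\ge12\,(\gamma/48)^{\frac{40}{\log2}\rho\sqrt\lambda+5}\|f\|^2, \tag{1.1}$$
and the same for $if'+Af$. Their Example 3.1 shows that the coefficient $40/\log2\approx57.7$ cannot be lowered below $2/\pi$.

On the line, suppose that $|E\cap I|\ge\gamma a$ for all intervals $I$ of length $a$, and that $\hat f(\xi)=\int fe^{-ix\xi}dx$ is supported in an interval of length $b$. Kovrijkine [Ko] obtained
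$$\|f\|_E\ge(\gamma/C)^{\kappa ab+C_\kappa}\|f\|\qquad\text{for every }\kappa>(1+e)/2,$$
and showed by an example that $\kappa\ge1/(4\pi)$ is necessary. I know of no earlier determination of the optimal coefficient in either setting.

Remark 7.3 of [EMS] discusses replacing sampling by $|\omega|\ge\gamma|\Gamma|$, where $|\Gamma|$ is the total length of the graph. It notes that loops are an obstruction, and suggests that for some classes of graphs $\omega$ need not meet every edge.

For the related heat equation, null controllability from open sets is known under a geometric control condition [AB, ADJL], and from one edge of a star with Diophantine lengths [DZ, ADJL]. Ammari, Duca, Joly and Le Balc'h conjecture that it holds almost always without the geometric condition [ADJL, Table 1].

### New results

In Theorems 1 and 2, $\omega$ is $(\gamma,\rho)$-sampling and $f\in\mathcal H_\lambda$. The lower bounds also hold with $if'+Af$ in place of $f$. The first is elementary and improves (1.1) for all values of the parameters.

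**Theorem 1.** $\ \|f\|_\omega^2\ge\big(\frac{\gamma}{2e}\big)^{2e\rho\sqrt\lambda+1}\|f\|^2$.

The main result gives the optimal exponent. Put
$$\sigma=\frac{2\rho\sqrt\lambda}{\pi},\qquad \theta=\min\{1,\ell^\downarrow/\rho\}.$$

**Theorem 2.** There is an absolute constant $c\in(0,1)$ such that, for every integer $m>\sigma$,
$$\|f\|_\omega^2\ge\min\{1,m-\sigma\}^2\,(c\,\theta^2\gamma)^{2m-1}\|f\|^2. \tag{1.2}$$
Consequently
$$\|f\|_\omega^2\ge(c\,\theta^2\gamma/3)^{\frac4\pi\rho\sqrt\lambda+1}\|f\|^2. \tag{1.3}$$
Conversely, for all $\gamma,\rho,\lambda$ there is an example with $\theta=1$ and $f\neq0$ in which
$$\|f\|_\omega^2\le(\pi\gamma/2)^{2\lfloor\sigma\rfloor+1}\|f\|^2. \tag{1.4}$$

Taking $m=\lfloor\sigma\rfloor+1$ shows that the optimal power of $\gamma$ is $2\lfloor\sigma\rfloor+1$ at every energy. Neither $4/\pi$ nor $1$ can be lowered in (1.3).

**Corollary 3.** In Kovrijkine's setting, with an absolute constant $c>0$,
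$$\|f\|_{L^2(E)}\ge(c\gamma)^{\frac{ab}{2\pi}+\frac12}\|f\|_{L^2(\mathbb R)}.$$
Neither $1/(2\pi)$ nor $1/2$ can be lowered.

When the spectrum is discrete, let $\nu=\nu(\lambda)$ be the number of real $\xi$ such that $\xi^2\le\lambda$ is an eigenvalue. A *loop* is an edge joining a vertex to itself.

**Theorem 4.** Let $\Gamma$ be a finite connected graph with $d$ edges and no vertices of degree two. Let $H$ be the Laplacian with continuity–Kirchhoff conditions, with Dirichlet conditions allowed at leaves. For Lebesgue-almost every vector of lengths $\ell\in(0,\infty)^d$ there is $c\in(0,1)$ with the following property. If $\omega$ is measurable, $|\omega|\ge\gamma|\Gamma|$, and $|\omega\cap I_{\mathsf e}|\ge\gamma\ell_{\mathsf e}$ for every loop $\mathsf e$, then for all $\lambda\ge0$ and $f\in\mathcal H_\lambda$,
$$\|f\|_\omega^2\ge(c\gamma)^{2\nu-1}\|f\|^2\ge(c\gamma)^{\frac4\pi|\Gamma|\sqrt\lambda+4d}\|f\|^2. \tag{1.5}$$
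For these $\ell$, the heat equation is null-controllable from a measurable set $\omega$ in every positive time if and only if $|\omega|>0$ and $\omega$ meets every loop in positive measure.

Vertices of degree two can be suppressed, so excluding them omits only the circle, which Theorem 2 covers. Theorem 4 answers the question of [EMS] for almost all lengths. It also gives the almost-sure null controllability predicted in [ADJL], for the Laplacian without potential and with the necessary condition on loops. Section 6 contains a version for every $Y$ and shows that the exponent $2\nu-1$ is optimal.

I do not determine the best constants $c$, and I do not know whether $\theta$ can be removed from Theorem 2.

## 2. Preliminaries

Multiplication by a unimodular function conjugates $H$ to an operator of the same class with $A=0$. The map $f\mapsto if'+Af$ sends $\mathcal H_\lambda$ into the corresponding subspace for another $Y$ [EMS, Remark 4.4(1), Corollary A.5]. It therefore suffices to treat $f$ itself, with $A=0$.

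Put $k=\sqrt\lambda$. On $\mathcal H_\lambda$ we have $f''=-Hf$ and $\|f'\|=\|\sqrt Hf\|$, so
$$\|f^{(j)}\|\le k^j\|f\|\qquad(j\ge0). \tag{2.1}$$
By Sobolev embedding and Taylor's formula, each component $f_{\mathsf e}$ extends to an entire function that is $O(e^{k|z|})$. The edgewise translate $f(\cdot+z)=\sum_j z^jf^{(j)}/j!$ satisfies
$$\|f^{(j)}(\cdot+z)\|\le k^je^{k|z|}\|f\|. \tag{2.2}$$

**Lemma 5.** The quantity $\|f(\cdot+z)\|^2+\|f(\cdot-z)\|^2$ depends only on $\operatorname{Im}z$.

*Proof.* The even part of the Taylor series is $\cos(z\sqrt H)f$. The odd part is $g'$, where $g=\sum_j z^{2j+1}(-H)^jf/(2j+1)!\in\mathcal H_\lambda$. Its norm is $\|\sqrt Hg\|=\|\sin(z\sqrt H)f\|$. By the parallelogram law, the quantity equals
$$2\|\cos(z\sqrt H)f\|^2+2\|\sin(z\sqrt H)f\|^2.$$
Now use the spectral theorem and $|\cos w|^2+|\sin w|^2=\cosh(2\operatorname{Im}w)$. ∎

**Lemma 6.** Each edge has a locally finite partition into intervals, called *cells*, of length at most $\rho$ and $\omega$-density at least $\gamma$, such that any two adjacent cells have total length greater than $\rho$.

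*Proof.* Remove from the edge the interiors of the sampling intervals, leaving a closed set $B$. Any two points of $B$ bound an interval of density at least $\gamma$. Put $x_0=0$ and $x_{i+1}=\max(B\cap[x_i,x_i+\rho])$, stopping at the end of the edge. The sampling intervals have length at most $\rho$, so $x_{i+1}>x_i$. Maximality gives $x_{i+2}>x_i+\rho$. ∎

**Lemma 7.** Let $E\subset\mathbb R$ be bounded with $|E|>0$, let $F$ be continuous on $\mathbb R$, and let $m\ge1$. There are distinct $t_1,\dots,t_m\in E$ with
$$\sum_{j=1}^m\frac{|F(t_j)|}{\prod_{i\ne j}|t_j-t_i|}\le\frac12\Big(\frac{2e}{|E|}\Big)^{m-1/2}\|F\|_E .$$

*Proof.* The quantile function $\tau(u)=\inf\{x:|E\cap(-\infty,x]|\ge u\}$ carries Lebesgue measure on $(0,|E|)$ to Lebesgue measure on $E$, and it does not decrease distances. Put $h=|E|/m$ and $t_j=\tau(u+(j-1)h)$. By averaging, we can choose $u\in(0,h)$ so that all $t_j\in E$ and $\sum_j|F(t_j)|^2\le h^{-1}\|F\|_E^2$.

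The $j$th denominator is at least $(j-1)!\,(m-j)!\,h^{m-1}$. Hence the sum is at most
$$\frac{2^{m-1}}{(m-1)!}\,h^{1/2-m}\|F\|_E .$$
Conclude with $m!\ge\sqrt{2\pi m}\,(m/e)^m$ and $e<\pi$. ∎

## 3. Proof of Theorem 1

Combining local polynomial approximation with Bernstein's inequality is a known device; compare [Ko] and [Ma, Appendix A.5].

Let $J$ be a cell and $F$ the component of $f$ on its edge. Apply Lemma 7 to $E=\omega\cap J$, and let $L$ be the Lagrange polynomial of $F$ at the resulting $m$ points. Then
$$\|L\|_J\le\tfrac12(2e/\gamma)^{m-1/2}\|F\|_{\omega\cap J}.$$

Let $G$ be the real or imaginary part of $F-L$ on $J$. By Rolle's theorem, $G^{(m-1)}$ vanishes somewhere in $J$. The interpolation remainder formula therefore gives
$$|G(x)|\le\frac{|J|^{1/2}\|G^{(m)}\|_J}{(m-1)!}\prod_{j<m}|x-t_j|.$$
By Hölder's inequality, the square of the product has integral at most $|J|^{2m-1}/(2m-1)$ over $J$. Thus
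$$\|F-L\|_J\le\frac{\rho^m\|F^{(m)}\|_J}{(m-1)!\sqrt{2m-1}}\le\frac12\Big(\frac{e\rho}m\Big)^m\|F^{(m)}\|_J .$$
Taking the $\ell^2$-sum over cells and using (2.1),
$$\|f\|\le\tfrac12(2e/\gamma)^{m-1/2}\|f\|_\omega+\tfrac12(e\rho k/m)^m\|f\|.$$
Choose $m=\lfloor e\rho k\rfloor+1$. ∎

## 4. Proof of Theorem 2

Suppose first that $m=1$. In each cell $J$ choose $t$ with $|J||F(t)|^2\le\gamma^{-1}\|F\|^2_{\omega\cap J}$. Wirtinger's inequality on each side of $t$ gives $\|F-F(t)\|_J\le\frac{2\rho}\pi\|F'\|_J$. Hence $\|f\|\le\gamma^{-1/2}\|f\|_\omega+\sigma\|f\|$, which implies (1.2).

From now on $m\ge2$. Rescale so that $\rho=\pi$; then $2k=\sigma<m$. Normalise $\|f\|=1$ and put $\delta=\min\{1,m-\sigma\}$. In this section $C$ denotes absolute constants.

We shall attach a quadratic form to each of a family of intervals. By Lemma 5, these forms sum to zero on $f$. On the other hand, each form is positive on functions that vanish at suitable points of $\omega$. Comparing these two facts gives (1.2).

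### Step 1. Blocks

Call a cell *short* if its length is less than $1/20$ and it is not a whole edge. Its neighbours have length greater than $\pi-1/20>3$. Attach each short cell to one neighbour.

This partitions $\mathcal E$ into *blocks* $J=[a,b]$. Each block consists of one non-short cell $[a',b']$ and at most one short cell on either side. In particular,
$$\theta/20\le b'-a'\le|J|\le\pi+1/10<4 .$$
Put $J_0=J\cap[b-\pi,a+\pi]$. Call $J$ *regular* if $|\omega\cap J_0|\ge\theta\gamma/60$.

If $J$ is not regular, one of $[a',b-\pi)$ and $(a+\pi,b']$ meets $\omega$ in measure at least $\gamma(b'-a')/3$. The local arguments below are invariant under reflection of $J$, so assume it is the first. Its length is at most $r:=b-b'$. Thus $r>0$, the interval $[b',b]$ is a short cell, and $b'-a'>3$. We obtain
$$\gamma\le r<\tfrac1{20},\qquad |\omega\cap[a',b-\pi)|\ge\gamma,\qquad|\omega\cap[b-r,b)|\ge\gamma r. \tag{4.1}$$

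### Step 2. A conservation law

For an entire function $G$ and a block $J=[a,b]$, define
$$W_G(x)=\int_{\mathbb R}\frac{|G(x+iy)|^2}{\cosh^my}\,dy,\qquad O_J(G)=W_G(a-\tfrac\pi2)+W_G(b+\tfrac\pi2),$$
$$Q_J(G)=O_J(G)-W_G(a+\tfrac\pi2)-W_G(b-\tfrac\pi2).$$
We call the vertical lines at $a-\frac\pi2$ and $b+\frac\pi2$ *outer*, and those at $a+\frac\pi2$ and $b-\frac\pi2$ *inner*.

Let $F_J$ be the entire extension of $f|_J$, and put
$$\Lambda_J(y)=\sup_{a-\pi\le x\le b+\pi}|F_J(x+iy)|.$$
For each $x\in J$, Sobolev's inequality gives
$$\Lambda_J(y)^2\le C\int_{-8}^8(|F_J|^2+|F_J'|^2)(x+t+iy)\,dt .$$
Average over $x\in J$, sum over blocks and use (2.2). This gives
$$\sum_J\Lambda_J(y)^2\le C^m\theta^{-1}e^{\sigma|y|}. \tag{4.2}$$

Take $z=t+iy$ in Lemma 5 and differentiate at $t=\pi/2$. By (4.2) this can be done block by block, so
$$\sum_J\Big(|F_J(b+\tfrac\pi2+iy)|^2-|F_J(a+\tfrac\pi2+iy)|^2-|F_J(b-\tfrac\pi2-iy)|^2+|F_J(a-\tfrac\pi2-iy)|^2\Big)=0 .$$
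Integrate against the even weight $\cosh^{-m}y\le2^me^{-m|y|}$. Since $m>\sigma$, everything converges absolutely, and
$$\sum_JQ_J(F_J)=0. \tag{4.3}$$

### Step 3. Nodes and multipliers

For each block we choose at most $2m$ distinct *nodes* in $\omega\cap J$. We also construct a function $T$, holomorphic on a vertical strip slightly wider than the one between the outer lines. Its zeros in that strip will be simple and will be exactly the nodes. With $z=x+iy$, it will satisfy:

1. $|T|^2\ge\cosh^my$ on the outer lines, and $|T|^2\le\cosh^my$ on the inner lines;
2. $|T|^2\le2^m$ on $J$;
3. $|T|^2/\cosh^my\to1$ as $|y|\to\infty$, uniformly in $x$.

*Regular blocks.* Choose $t_1,\dots,t_m\in\omega\cap J_0$ by Lemma 7 applied to $F_J$. Take $T=T_0$, where
$$T_0(z)=\prod_{j=1}^m\sqrt2\,\sin\frac{z-t_j}2,\qquad |T_0(z)|^2=\prod_{j=1}^m\big(\cosh y-\cos(x-t_j)\big).$$
We have
$$\cos(a\pm\tfrac\pi2-t)=\pm\sin(t-a),\qquad\cos(b\mp\tfrac\pi2-t)=\pm\sin(b-t). \tag{4.4}$$
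For $t\in J_0$, both $t-a$ and $b-t$ lie in $[0,\pi]$. This gives property 1, and shows that the zeros $t_j\pm2\pi$ lie outside the strip. Properties 2 and 3 are immediate.

*Other blocks.* Translate so that $b=\pi/2$. Then $-\frac\pi2-\frac1{10}\le a\le-\frac\pi2$. Put
$$m'=\lceil10mr\rceil\le\lceil m/2\rceil\le m-1 .$$
By Lemma 7, choose $t_1,\dots,t_m\in\omega\cap[a',b-\pi)$ and $s_1,\dots,s_{m'}\in\omega\cap[b-r,b)$. Set
$$T=T_0\prod_{i=1}^{m'}B_{s_i},\qquad B_s(z)=\frac{\sin\frac{z-s}3}{\cos\frac{z+s}3}.$$
In the strip $a-\frac\pi2\le x\le\pi$ there are no poles, and the only zeros are the nodes. Direct computation gives
$$1-|B_s(z)|^2=\frac{2\cos\frac{2x}3\cos\frac{2s}3}{\cosh\frac{2y}3+\cos\frac{2(x+s)}3}. \tag{4.5}$$
For $s=s_i$ we have $\cos\frac{2s}3\ge\frac12$. So in the strip, $|B_s|\le1$ for $|x|\le3\pi/4$, and $|B_s|\ge1$ otherwise. Properties 2 and 3 follow. Since $0\le t_j-a\le\pi$, (4.4) also gives property 1 on the lines $x=a\pm\frac\pi2$.

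It remains to check the inner line $x=0$ and the outer line $x=\pi$. Put $u=1/\cosh y$. We have $\pi\le b-t_j\le\pi+r$, so $|\sin(b-t_j)|\le r$. The denominator in (4.5) is at most $2/u$. Since $m'\ge10mr$,
$$u^m|T(iy)|^2\le(1+ru)^m(1-u/2)^{m'}\le e^{mru-m'u/2}\le1,$$
$$u^m|T(\pi+iy)|^2\ge(1-ru)^m(1+u/4)^{m'}\ge e^{-2mru+m'u/5}\ge1 .$$
This completes the construction.

*Size of the interpolant.* Let $L_J$ be the Lagrange polynomial of $F_J$ at all the nodes of $J$. We claim that, with $t,t'$ running over the nodes,
$$\sum_t\frac{|F_J(t)|}{\prod_{t'\ne t}|t-t'|}\le\Big(\frac C{\theta\gamma}\Big)^{m-1/2}\|f\|_{\omega\cap J}.$$
For regular blocks this is Lemma 7. For the others, $|t_j-s_i|>1$, so we can use Lemma 7 and (4.1) for each group of nodes separately. For the second group, use also
$$(\gamma r)^{1/2-m'}\le\gamma^{-m'}r^{-(m'-1)}\le\gamma^{1-m}r^{-10mr}\le\gamma^{1-m}e^{4m}.$$

For $a-\pi\le x\le b+\pi$, every node is within distance $|y|+8\le Ce^{|y|/8}$ of $x+iy$. Lagrange's formula now gives, for such $x$ and an absolute constant $C_1$,
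$$|L_J(x+iy)|\le\varepsilon_Je^{m|y|/4},\qquad\varepsilon_J:=\Big(\frac{C_1}{\theta\gamma}\Big)^{m-1/2}\|f\|_{\omega\cap J}. \tag{4.6}$$

### Step 4. Convexity

Put $G_J=F_J-L_J$. We show that
$$Q_J(G_J)\ge0,\qquad\|G_J\|_J^2\le2^m\sqrt{O_J(G_J)\,Q_J(G_J)} . \tag{4.7}$$

The function $h=G_J/T$ is holomorphic in the strip. Since $k<m/2$, property 3 shows that $h$ decays exponentially as $|y|\to\infty$. By Cauchy's estimates, so do its derivatives. As $\Delta|h|^2=4|h'|^2$, the function $\mu(x)=\int|h(x+iy)|^2dy$ satisfies
$$\mu''(x)=4\int|h'(x+iy)|^2dy\ge0 .$$

By property 1, $W_{G_J}\ge\mu$ on the outer lines and $W_{G_J}\le\mu$ on the inner lines. Therefore
$$Q_J(G_J)\ge\int_a^b\!\!\int_{x-\pi/2}^{x+\pi/2}\mu''(t)\,dt\,dx\ge\min\{|J|,\tfrac\pi2\}\int_J\mu''\ge|J|\int_J\!\int_{\mathbb R}|h'|^2\,dy\,dx .$$
Convexity also gives $\mu\le O_J(G_J)$ on $J$.

Apply $|\phi(0)|^2\le\|\phi\|_{L^2(\mathbb R)}\|\phi'\|_{L^2(\mathbb R)}$ to $\phi(y)=h(x+iy)$, integrate over $x\in J$, and use Cauchy–Schwarz. This gives $\|h\|_J^2\le\sqrt{O_J(G_J)Q_J(G_J)}$. Property 2 yields (4.7).

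### Step 5. Summation

Put $\varepsilon^2=\sum_J\varepsilon_J^2=(C_1/(\theta\gamma))^{2m-1}\|f\|_\omega^2$. It suffices to prove
$$\varepsilon\ge C^{-m}\theta^{3/2}\delta. \tag{4.8}$$
Indeed, (1.2) then follows because $2m-1\ge3$.

We may assume $\varepsilon\le1/4$. Then $\sum_J\|L_J\|_J^2\le4\varepsilon^2\le1/4$, so $\sum_J\|G_J\|_J^2\ge1/4$. By (4.2) and (4.6),
$$\sum_JO_J(G_J)\le C^m\int\big(\theta^{-1}e^{\sigma|y|}+e^{m|y|/2}\big)e^{-m|y|}dy\le\frac{C^m}{\theta\delta}.$$
Next, $\big||G_J|^2-|F_J|^2\big|\le2|F_J||L_J|+|L_J|^2$. By (4.3), Cauchy–Schwarz, (4.2) and (4.6),
$$\sum_JQ_J(G_J)=\sum_J\big(Q_J(G_J)-Q_J(F_J)\big)\le C^m\theta^{-1/2}\varepsilon\int e^{3m|y|/4}e^{-m|y|}dy\le C^m\theta^{-1/2}\varepsilon .$$
Summing (4.7) with Cauchy–Schwarz gives $1\le C^m\theta^{-3/2}\delta^{-1}\varepsilon$. This proves (4.8), and hence (1.2).

### Step 6. Proof of (1.3) and (1.4)

Let $n=\lfloor\sigma\rfloor$, $\delta=n+1-\sigma\in(0,1]$ and $g=c\theta^2\gamma$. Use (1.2) with $m=n+1$ and with $m=n+2$:
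$$\|f\|_\omega^2\ge g^{2n+1}\max\{\delta,g\}^2\ge g^{2n+1}(\delta^\delta g^{1-\delta})^2\ge e^{-2/e}g^{2\sigma+1}.$$
Since $e^{-2/e}>1/3$, this gives (1.3).

For (1.4), take the single edge $[0,\rho]$ with a Neumann condition at $\rho$. At $0$ impose a Neumann condition if $n$ is even and a Dirichlet condition if $n$ is odd. Then $f(x)=\sin^n\frac{\pi x}{2\rho}$ is a combination of eigenfunctions with eigenvalues at most $(\frac{n\pi}{2\rho})^2\le\lambda$. The set $\omega=[0,\gamma\rho]$ is $(\gamma,\rho)$-sampling. From $t\le\sin(\pi t/2)\le\pi t/2$ on $[0,1]$ we get
$$\|f\|_\omega^2\le(\pi/2)^{2n}\gamma^{2n+1}\|f\|^2.\qquad∎$$

## 5. Proof of Corollary 3

After modulation, $\hat f$ is supported in $[-b/2,b/2]$. We show that $E$ is sampling at the scale $\rho=a/2$.

The continuous function $g(x)=|E\cap[x,x+\rho]|$ satisfies $g(x-\rho)+g(x)\ge\gamma a$. So either $g\ge\gamma a/2$ everywhere, or $g$ takes the value $\gamma a/2$. In both cases there is $x_0$ with $g(x_0)\ge\gamma a/2$ and $g(x_0-\rho)\ge\gamma a/2$.

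Given $x_i$ with $g(x_i)\ge\gamma a/3$, put $x_{i+1}=x_i+\rho$ if $g(x_i)\le2\gamma a/3$. Otherwise let $x_{i+1}$ bisect the measure of $E\cap[x_i,x_i+\rho]$. In both cases
$$x_{i+1}-x_i\le\rho,\qquad|E\cap[x_i,x_{i+1}]|\ge\gamma a/3,\qquad g(x_{i+1})\ge\gamma a/3 .$$
Proceed symmetrically to the left of $x_0$. Then $E$ is $(2\gamma/3,a/2)$-sampling on $\mathbb R$, viewed as two half-lines joined at $x_0$ by Kirchhoff conditions. Apply (1.3) with $\theta=1$ and $\sqrt\lambda=b/2$.

For optimality, let $0\le n<ab/(2\pi)$ be an integer and $E=a\mathbb Z+[-\gamma a/2,\gamma a/2]$. Take $f(x)=\phi(x)\sin^n(\pi x/a)$, where $\phi\ne0$ is a Schwartz function with sufficiently small Fourier support. Then $\|f\|_E=O(\gamma^{n+1/2})$ as $\gamma\to0$. ∎

## 6. Control sets that miss edges

Fix a set of $d<\infty$ edges, a subspace $Y\subset\mathbb C^{2d}$, and a nonempty set $S$ of edges. Let $A=0$, and let the lengths $\ell\in(0,\infty)^d$ vary. Call $\ell$ *blind* if some eigenfunction of $H$ vanishes on all edges of $S$.

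**Theorem 8.** One of the following holds.

(a) The blind vectors contain an open set of full measure.

(b) For almost every $\ell$ there is $c\in(0,1)$ such that (1.5) holds for all $\lambda\geq0$, all $f\in\mathcal H_\lambda$, and all measurable $\omega$ with $|\omega\cap I_{\mathsf e}|\ge\gamma\ell_{\mathsf e}$ for $\mathsf e\in S$.

The proof uses the torus flow of Barra and Gaspard [BG]. Algebraic subsets of this torus were used to study generic eigenfunctions by Alon [Al]. We need three published facts.

* **Covering bound** [YC, Ch. 5]. A bounded semialgebraic set of dimension $n$ is covered by $O(r^{-n})$ balls of radius $r\le1$.
* **Łojasiewicz inequality** [BCR, §2.6]. A continuous semialgebraic function $q\ge0$ on a compact semialgebraic set, with nonempty zero set $Z$, satisfies $q\ge c\operatorname{dist}(\cdot,Z)^s$ for some $c,s>0$.
* **Turán–Nazarov inequality** [Na]. If $\phi=\sum_{j=1}^\nu c_je^{i\xi_jx}$ with real $\xi_j$, and $E$ is a subset of positive measure of an interval $I$, then $\sup_I|\phi|\le(C|I|/|E|)^{\nu-1}\sup_E|\phi|$, with $C$ absolute.

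### Step 1. A Diophantine estimate

The vertex conditions are
$$(f_{\mathsf e}(0))\oplus(f_{\mathsf e}(\ell_{\mathsf e}))\in Y,\qquad(-f'_{\mathsf e}(0))\oplus(f'_{\mathsf e}(\ell_{\mathsf e}))\in Y^\perp .$$
For $\xi>0$, insert $f_{\mathsf e}=\alpha_{\mathsf e}e^{i\xi x}+\beta_{\mathsf e}e^{-i\xi x}$ and divide the second condition by $i\xi$. The conditions become $M(\xi\ell)v=0$, where $v=(\alpha,\beta)$. Here $M$ is a matrix of trigonometric polynomials on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ that depends only on $Y$.

Let $\Pi$ project $v$ onto the coordinates belonging to $S$. Put
$$q=\det(M^*M+\Pi)\ge0,\qquad Z=\{q=0\}.$$
Then $Z$ is a real algebraic subset of $\mathbb T^d\subset\mathbb R^{2d}$. An eigenfunction with eigenvalue $\xi^2>0$ vanishing on $S$ exists exactly when $\xi\ell\in Z$.

The kernel of $H$ consists of edgewise constant functions and does not depend on $\ell$. If a nonzero element of it vanishes on $S$, then (a) holds. Assume from now on that none does.

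*Suppose $\dim Z\ge d-1$.* Then $Z$ contains a piece $V$ of a smooth hypersurface; fix $\vartheta\in V$. Almost every $\ell$ has rationally independent entries and is transversal to $V$ at $\vartheta$. The dense orbit $\{\xi\ell:\xi\geq1\}$ then enters a small flow box around $\vartheta$, so the ray $\xi\ell$ crosses $V$ transversally at some $\xi>0$. Having such a crossing is an open condition on $\ell$. Hence (a) holds.

*Suppose $\dim Z\le d-2$ or $Z=\emptyset$.* We prove (b). The blind vectors lie in countably many smooth images of manifolds of dimension at most $d-1$, so they form a null set.

By the covering bound, the $r$-neighbourhood of $Z$ in $\mathbb T^d$ has measure $O(r^2)$. Put $\xi_n=n^{1/3}$, so that $\xi_{n+1}-\xi_n\le\xi_n^{-2}$. For fixed $R$, the set of $\ell$ with $|\ell|\le R$ and $\operatorname{dist}(\xi_n\ell,Z)\le(1+R)\xi_n^{-2}$ has measure $O(n^{-4/3})$. By Borel–Cantelli, almost every $\ell$ satisfies $\operatorname{dist}(\xi\ell,Z)\ge\xi^{-2}$ for all large $\xi$.

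The least eigenvalue of $M^*M+\Pi$ is at least a constant multiple of $q$. Apply the Łojasiewicz inequality, or compactness if $Z=\emptyset$. For almost every $\ell$ we obtain $p>0$ and $k_0\ge\max\{2,2/\ell^\downarrow\}$ such that
$$|v|\le\xi^p\big(|M(\xi\ell)v|+|\Pi v|\big)\qquad(\xi\ge k_0,\ v\in\mathbb C^{2d}). \tag{6.1}$$
Fix such an $\ell$ that is not blind. Constants may now depend on $\ell,Y,S$, but not on $\lambda,f,\omega,\gamma$.

### Step 2. Clusters of frequencies

Let $\Xi=\{\xi\in[-k,k]:\xi^2\in\operatorname{spec}H\}$, so that $\#\Xi=\nu$. We may assume $\nu\ge1$. Put $K=k+k_0$.

By Dirichlet–Neumann bracketing, the number of eigenvalues in $[0,t^2]$, with multiplicity, differs from $|\Gamma|t/\pi$ by at most $d$. Multiplicities are at most $2d$. Therefore
$$\nu\le2|\Gamma|k/\pi+2d,\qquad C^{-1}\nu\le K\le C\nu, \tag{6.2}$$
and every closed unit interval contains at most $C_0$ points of $\Xi$, for a constant $C_0$. The first bound in (6.2) gives the second inequality in (1.5).

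Let $\eta=\eta_0K^{-p}$, with $\eta_0>0$ a small constant. Split $\Xi$ into *clusters* at all gaps of length at least $\eta$. For small $\eta_0$, each cluster has at most $C_0$ points and diameter at most $C_0\eta$, and each point of $\Xi\cap[-k_0,k_0]$ is a cluster by itself.

Write $f_{\mathsf e}(x)=\sum_{\xi\in\Xi}c_{\mathsf e}(\xi)e^{i\xi x}$, and put $c_{\mathsf e}(X)=\sum_{\xi\in X}c_{\mathsf e}(\xi)$. For a cluster $X\subset[0,\infty)$, let $f_X$ be the projection of $f$ onto the eigenvalues $\xi^2$ with $\xi\in X$. We claim that
$$\|f_X\|\le CK^p\sum_{\mathsf e\in S}\big(|c_{\mathsf e}(X)|+|c_{\mathsf e}(-X)|\big). \tag{6.3}$$

For the finitely many singletons in $[0,k_0]$, the sum on the right is a norm on the eigenspace, because $\ell$ is not blind. So (6.3) holds for them.

Otherwise $X\subset(k_0,\infty)$. For $\xi\in X$, put $v_\xi=(c_{\mathsf e}(\xi),c_{\mathsf e}(-\xi))_{\mathsf e}$. The Gram matrix of $e^{\pm i\xi x}$ on $I_{\mathsf e}$ is bounded below by $\ell_{\mathsf e}-1/\xi\ge\ell_{\mathsf e}/2$. Eigenspaces are orthogonal, so $|v_\xi|\le C\|f_X\|$.

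Fix $\xi_*\in X$ and let $v=\sum_{\xi\in X}v_\xi$. Since $M(\xi\ell)v_\xi=0$ and $|\xi-\xi_*|\le C_0\eta$, replacing each $\xi$ by $\xi_*$ gives
$$|M(\xi_*\ell)v|\le C\eta\|f_X\|,\qquad\|f_X\|\le C|v|+C\eta\|f_X\|.$$
By (6.1), $\|f_X\|\le CK^p|\Pi v|+C\eta_0\|f_X\|$, with $C$ independent of $\eta_0$. Fixing $\eta_0$ small enough proves (6.3).

### Step 3. Recovering the cluster sums

We show that, for every edge $\mathsf e$ and cluster $X$,
$$|c_{\mathsf e}(X)|\le C^\nu D,\qquad D:=\max_{0\le j<\nu}|f_{\mathsf e}(j/K)|. \tag{6.4}$$

Let $z_\xi=e^{i\xi/K}$ and $P(z)=\prod_{\xi\in\Xi}(z-z_\xi)=\sum_np_nz^n$, so that $\sum_n|p_n|\le2^\nu$. Expanding $(P(z)-P(z_\xi))/(z-z_\xi)$ gives
$$\sum_{\xi\in\Xi}\frac{c_{\mathsf e}(\xi)}{z-z_\xi}=\frac{R(z)}{P(z)},\qquad R(z)=\sum_{n=1}^\nu p_n\sum_{j=0}^{n-1}z^{n-1-j}f_{\mathsf e}(j/K).$$
Hence $|R(z)|\le\nu6^\nu D$ for $|z|\le3$.

Let $\zeta$ run along the boundary of the complex $\eta/2$-neighbourhood of the convex hull of $X$, and put $z=e^{i\zeta/K}$. The map $w\mapsto e^{iw}$ is bi-Lipschitz on $|w|\le1$. So $z$ describes a contour of bounded length in $|z|\le3$ that encloses exactly the $z_\xi$ with $\xi\in X$. Moreover $|z-z_\xi|\ge|\zeta-\xi|/(CK)$.

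Order the distances $|\zeta-\xi|$, $\xi\in\Xi$, as $r_1\le\dots\le r_\nu$. All are at least $\eta/2$. Also $j\le C_0(2r_j+1)$, so $r_j\ge j/(4C_0)$ for $j\ge2C_0$. By (6.2), on the contour,
$$|P(z)|\ge\eta^{2C_0}\,\frac{\nu!}{(CK)^\nu}\ge (C')^{-\nu}.$$
The residue theorem gives (6.4).

### Step 4. Conclusion

Let $\mathsf e\in S$. By Chebyshev's inequality, $|f_{\mathsf e}|\le C\gamma^{-1/2}\|f\|_\omega$ on a subset of $I_{\mathsf e}$ of measure at least $\gamma\ell_{\mathsf e}/2$. Apply the Turán–Nazarov inequality on $[0,\max\{\ell_{\mathsf e},\nu/K\}]$, whose length is bounded by (6.2). This gives
$$D\le(C/\gamma)^{\nu-1/2}\|f\|_\omega .$$
The function $f$ is the sum of at most $\nu$ terms $f_X$. By (6.2)–(6.4),
$$\|f\|\le\nu K^pC^\nu(C/\gamma)^{\nu-1/2}\|f\|_\omega\le(C'/\gamma)^{\nu-1/2}\|f\|_\omega .$$
This proves Theorem 8. ∎

### Proof of Theorem 4

Berkolaiko and Liu [BL, Theorem 3.6] prove the following for connected graphs other than the circle. For a residual, hence dense, set of lengths, every eigenfunction is either supported on a single loop or nonzero at every non-Dirichlet vertex.

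Let $S$ consist of all loops together with any one edge. Unless $\Gamma$ is a single interval, that edge has a non-Dirichlet endpoint, so the lengths just described are not blind. For a single interval, no length is blind. Thus alternative (a) fails and (b) holds.

There are finitely many such $S$. If $|\omega|\ge\gamma|\Gamma|$, then some edge has $\omega$-density at least $\gamma$. This proves (1.5).

If $|\omega|>0$ and $\omega$ meets every loop in positive measure, then (1.5) gives $\|f\|^2\le Ce^{C\sqrt\lambda}\|f\|_\omega^2$ on $\mathcal H_\lambda$ for all $\lambda\ge0$. Such an inequality implies null controllability in every positive time [NTTV, Theorem 2.8].

Conversely, $|\omega|>0$ is clearly necessary. On a loop $\mathsf e$, the function $\sin(2\pi x/\ell_{\mathsf e})$, extended by zero, is an eigenfunction. If $|\omega\cap I_{\mathsf e}|=0$, no control affects this mode. ∎

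### Optimality in Theorem 4

Let $\Gamma$ have a leaf, no loops, and no Dirichlet vertices. The first eigenvalue is $0$, so $\nu(\lambda_N)\le2N-1$ for the $N$th eigenvalue $\lambda_N$. On the span of the first $N$ eigenfunctions, (1.5) therefore gives
$$\|f\|_\omega^2\ge(c\gamma)^{4N-3}\|f\|^2\qquad\text{whenever }|\omega|\ge\gamma|\Gamma| .$$

Let $x$ be the distance from the leaf. On the leaf's edge all eigenfunctions are even in $x$. Imposing $N-1$ linear conditions gives a nonzero $f$ in the span with $f=O(x^{2N-2})$. For $\omega=[0,\gamma|\Gamma|]$ we then have $\|f\|_\omega^2=O(\gamma^{4N-3})$ as $\gamma\to0$. So the exponent is optimal for every $N$.

Finally, "almost every" cannot be replaced by "every". An equilateral star with three edges has eigenfunctions that vanish on an edge.

## References

[AB] J. Apraiz, J. A. Bárcena-Petisco, *Observability and control of parabolic equations on networks with loops*, J. Evol. Equ. 23 (2023).

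[ADJL] K. Ammari, A. Duca, R. Joly, K. Le Balc'h, *The graph geometric control condition*, arXiv:2503.18864.

[Al] L. Alon, *Generic Laplace eigenfunctions on metric graphs*, arXiv:2203.16111.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BG] F. Barra, P. Gaspard, *On the level spacing distribution in quantum graphs*, J. Stat. Phys. 101 (2000).

[BL] G. Berkolaiko, W. Liu, *Simplicity of eigenvalues and non-vanishing of eigenfunctions of a quantum graph*, J. Math. Anal. Appl. 445 (2017); arXiv:1601.06225.

[DZ] R. Dáger, E. Zuazua, *Wave Propagation, Observation and Control in 1-d Flexible Multi-structures*, Springer, 2006.

[EMS] M. Egidi, D. Mugnolo, A. Seelmann, *Sturm–Liouville problems and global bounds by small control sets and applications to quantum graphs*, arXiv:2304.10441.

[Ko] O. Kovrijkine, *Some results related to the Logvinenko–Sereda theorem*, Proc. Amer. Math. Soc. 129 (2001); arXiv:math/0012186.

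[Ma] F. Marbach, *Time-iteration methods for controllability*, arXiv:2602.19272.

[Na] F. L. Nazarov, *Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type*, Algebra i Analiz 5 (1993).

[NTTV] I. Nakić, M. Täufer, M. Tautenhahn, I. Veselić, *Sharp estimates and homogenization of the control cost of the heat equation on large domains*, ESAIM Control Optim. Calc. Var. 26 (2020).

[YC] Y. Yomdin, G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.
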